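\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Instability of supersonic laminar flow in pipes\\ of arbitrary cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}

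\begin{abstract}
The incompressible Hagen-Poiseuille flow is linearly stable at high Reynolds number, while computations indicate that compressibility can destabilize it. We prove this instability for the three-dimensional isentropic Navier-Stokes equations, in every pipe with a smooth bounded cross-section. If the maximal speed of the laminar flow exceeds the sound speed, then for all sufficiently small viscosity $\eps$ there is a mode with axial frequency of order one and growth rate of order $\eps^{1/3}$. The flow is also nonlinearly unstable. The proof develops the Stokes and Orr-Sommerfeld splitting used by Yang and Zhang for channels, in a setting where the eigenvalue problem is a system of partial differential equations and the wall shear varies along the boundary. Neither symmetry nor concavity is assumed.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The stability of laminar flow in a pipe has been a central question of fluid mechanics since the experiments of Reynolds \cite{Re}. For an incompressible fluid, the linear theory depends strongly on the geometry. In a channel, small viscosity destabilizes the Poiseuille flow through Tollmien-Schlichting waves. These were constructed by Grenier-Guo-Nguyen \cite{GGN}, and the neutral curve was recently determined by Li-Wang-Zhang \cite{LWZ}. In a circular pipe, by contrast, Chen-Wei-Zhang \cite{CWZ} proved linear stability at high Reynolds number.

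For compressible fluids, the rigorous instability results concern planar flows. T. Yang and Z. Zhang \cite{YZ} introduced the quasi-compressible-Stokes iteration to construct Tollmien-Schlichting waves in boundary layers with Mach number below $1/\sqrt3$, and Masmoudi-Wang-Wu-Zhang \cite{MWWZ1} covered the whole subsonic range. A. Yang and Z. Zhang \cite{AYZ} applied that iteration to channel flows, again below $1/\sqrt3$. Kagei-Nishida \cite{KN} found a different long-wave instability of the plane Poiseuille flow at large Mach number. Inviscid instabilities of boundary layers and shear layers were obtained in \cite{MWWZ2,WWWZ}. For pipes, Aoyama-Kagei \cite{AK} proved stability when both the Reynolds and the Mach numbers are small.

The physical literature predicts that pipes behave differently at higher speed. Deka-Tomar-Kumaran \cite{DTK2} found numerically that the flow of a perfect gas in a circular pipe has unstable modes with no incompressible counterpart. For the channel \cite{DTK1}, they showed by formal asymptotics that such modes become unstable when an acoustic wave is nearly at rest relative to the wall. To our knowledge, the instability of compressible pipe flow has not been proved for any cross-section, including the disk. For a general cross-section there is a basic obstacle. The constructions cited above rely on ordinary differential equations in one transverse variable, and no such reduction is available.

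In this paper we prove the instability for all smooth cross-sections. Let $\Sigma\subset\mathbb R^2$ be a bounded connected domain with smooth boundary $\Gamma$. For $(x,y)\in\mathbb R\times\Sigma$, consider the isentropic Navier-Stokes equations
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho\vec u)=0,\\
&\rho(\pa_t\vec u+\vec u\cdot\nabla\vec u)+\nabla P(\rho)=\eps\Delta\vec u+\lambda\eps\nabla\dv\vec u+\rho\vec F,\\
&\vec u|_{\mathbb R\times\Gamma}=0.
\end{aligned}\right.
\end{equation}
Here $\eps>0$ is the reciprocal of the Reynolds number, $\lambda\ge0$ is fixed, and $P'(1)=m^{-2}$. The laminar flow $(\rho,\vec u)=(1,U(y)\vec e_1)$ is a steady solution for $\vec F=-\eps\Delta U\vec e_1$. We assume that
\begin{equation}\label{as}
U\in C^\infty(\bar\Sigma),\quad U>0\text{ in }\Sigma,\quad U=0\text{ and }\nabla U\ne0\text{ on }\Gamma,\quad \max U=1.
\end{equation}
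Thus $m$ is the peak Mach number. By the maximum principle and Hopf's lemma, \eqref{as} holds for the Poiseuille flow driven by a constant force, for which $-\Delta U$ is a positive constant. In the unit disk this is the Hagen-Poiseuille flow $U=1-|y|^2$.

We linearize \eqref{NS} and seek perturbations $e^{ik(x-ct)}(\rho,V)(y)$, where $V=(u,v)$ has axial part $u\in\mathbb C$ and transverse part $v\in\mathbb C^2$. Until Section 5, the operators $\nabla,\dv,\Delta$ act in $y$. Put $\nabla_k=(ik,\nabla)$, $\dv_kV=iku+\dv v$ and $\Delta_k=\Delta-k^2$. The eigenvalue problem is
\begin{equation}\label{EV}
\left\{\begin{aligned}
&ik(U-c)\rho+\dv_kV=0,\\
&ik(U-c)V+(v\cdot\nabla U+\eps\rho\Delta U)\vec e_1+m^{-2}\nabla_k\rho=\eps\Delta_kV+\lambda\eps\nabla_k\dv_kV,\\
&V|_\Gamma=0.
\end{aligned}\right.
\end{equation}
A nonzero solution with $k>0$ grows at the rate $k\im c$.

\begin{theorem}\label{thm1}
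Assume \eqref{as} and $m>1$. There are positive constants $k_0,\tau_1,\tau_2,T_0,C_0$, depending only on $\Sigma,U,m$, with the following property. For each $T_1>T_0$ there is $\eps_0>0$ such that, if $0<\eps<\eps_0$ and $T\in[T_0,T_1]$, then \eqref{EV} with
$$k=\big(k_0^2+\tau_1T\eps^{1/3}\big)^{1/2}$$
has a nonzero smooth solution whose wave speed satisfies
\begin{equation}\label{casym}
\Big|\eps^{-1/3}c-T-\tau_2e^{i\pi/4}T^{-1/2}\Big|\le C_0T^{-2},\qquad \im c\ge\tfrac15\tau_2T^{-1/2}\eps^{1/3}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $P(\rho)=\rho^\gamma/(\gamma m^2)$ with $\gamma>3/2$, let $\lambda\ge1/3$, and fix $\eps,k$ as in Theorem \ref{thm1}. Consider \eqref{NS} in $\Omega=(\mathbb R/\frac{2\pi}k\mathbb Z)\times\Sigma$. There are $\theta_0,C>0$ and smooth initial data $(\rho^a,\vec u^a)$, $0<a\ll1$, satisfying the no-slip condition and
$$\|(\rho^a-1,\vec u^a-U\vec e_1)\|_{C^j}\le C_ja\quad\text{for all }j,$$
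such that every finite energy weak solution with these data obeys
$$\operatorname*{ess\,sup}_{0<t<C|\log a|}\int_\Omega\rho|\vec u-U\vec e_1|^2\ge\theta_0.$$
\end{theorem}

Some comments on these results are in order.

\begin{remark}
The constants $k_0,\tau_1,\tau_2$ are given in \eqref{k0} and \eqref{tau}. The frequency $k_0$ belongs to an inviscid acoustic wave which travels upstream and is held at rest by the flow. Such a wave exists if and only if $m>1$. We make no claim of stability for $m\le1$.
\end{remark}

\begin{remark}
The channel mode of \cite{AYZ} has frequency $\eps^{1/7}$ and growth rate $\eps^{3/7}$, and it persists in the incompressible limit. The present mode has frequency of order one and the larger growth rate $\eps^{1/3}$. The scaling $c\sim\eps^{1/3}$ agrees with the formal prediction of \cite{DTK1} for channels.
\end{remark}

\begin{remark}
Heat conduction, which is included in the computations of \cite{DTK2}, is not treated here, and neither are cross-sections with corners. The constant $\theta_0$ depends on $\eps$.
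\end{remark}

We now describe the proof. Two ideas come from \cite{AYZ,YZ}. The first is to separate a Stokes part, which does not contain the stretching term and is coercive because $\im c>0$, from an Orr-Sommerfeld part, which is first solved with a boundary condition on the vorticity. The second is to relax one scalar constraint and then restore it by Rouch\'e's theorem.

In a pipe there is no stream function. We find instead that the stretching term $w=v\cdot\nabla U$ itself satisfies an Orr-Sommerfeld equation on $\Sigma$, whose coefficients do not degenerate at sonic points. The Stokes part controls $v$ by the pressure, the Orr-Sommerfeld part gains a derivative on $w$, and $w$ in turn controls the pressure. This cycle need not be a contraction, but it is compact uniformly in $\eps$. This is what replaces the iteration, and with it the concavity and subsonic assumptions.

The no-slip condition now consists of infinitely many scalar conditions. We therefore keep it, and relax the equation by a forcing of rank one, as in a Grushin problem \cite{SZ}. The amplitude of the forcing is computed by testing against slow and fast approximate solutions of the transposed system. An adjoint method was used formally in \cite{DTK1}. The fast solutions lead to a differential equation for the pressure along $\Gamma$, of the type derived formally for incompressible flows by Smith \cite{Sm} and Hall-Smith \cite{HS}. Its viscous correction has a sign which does not depend on the geometry, and this produces the growth.

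Section 2 contains the slow and fast approximate solutions, and Section 3 the uniform estimates. The dispersion relation is derived and solved in Section 4. Theorem \ref{thm2} is proved in Section 5, and three auxiliary lemmas are collected in the Appendices.

{\it Regime of parameters:} We set $\delta=\eps^{1/3}$ and $h=U+\delta$, and take
\begin{equation}\label{reg}
\begin{gathered}
k^2=k_0^2+\tau_1T\delta,\qquad c=\delta z,\qquad T\in[T_0,T_1],\\
z\in D_T=\big\{|z-z_T|\le\tfrac12\tau_2T^{-1/2}\big\},\qquad z_T=T+\tau_2e^{i\pi/4}T^{-1/2}.
\end{gathered}
\end{equation}
First $T_0$ is chosen large, then $T_1$ is fixed, and then $\eps$ is taken small. In particular $k_0\le k\le2k_0$, $T/2\le\re z\le2T$ and $\im z\ge\frac15\tau_2T^{-1/2}$.

{\it Notations:} Constants in $\lesssim$ and $O(\cdot)$ may depend on $T_1$ but not on $\eps,T,z$. Constants in $C_*$ and $O_*(\cdot)$ depend only on $\Sigma,U,m$. We write $\|\cdot\|$ for the $L^2(\Sigma)$ norm, $\int$ and $\oint$ for integrals over $\Sigma$ and $\Gamma$, and $n$ for the outer normal. Dot products are bilinear. We put $b=|\nabla U|$ on $\Gamma$, so that $\nabla U=-bn$ there. The function $\chi$ is a smooth cutoff, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Hardy's inequality $\|\phi/U\|\le C_*\|\nabla\phi\|$ for $\phi\in H^1_0$ is used freely.

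\section{Approximate solutions}

We begin by rewriting \eqref{EV}. Define
$$L=ik(U-c)-\eps\Delta_k,\quad Y=\nabla U\cdot\nabla,\quad w=v\cdot\nabla U,\quad q=m^{-2}\rho-\lambda\eps\dv_kV.$$
The continuity equation gives $q=(m^{-2}+i\lambda\eps k(U-c))\rho$. Set
$$\sigma=\frac{ik(U-c)}{m^{-2}+i\lambda\eps k(U-c)}=ikm^2(U-c)+O(\eps),\qquad\beta=\frac{\Delta U}{m^{-2}+i\lambda\eps k(U-c)}.$$
Then \eqref{EV} is equivalent to the case $\mu=0$ of
\begin{equation}\label{sys}
\left\{\begin{aligned}
&Lu+w+ikq+\eps\beta q=\mu f,\\
&Lv+\nabla q=0,\\
&iku+\dv v+\sigma q=0,\qquad (u,v)|_\Gamma=0.
\end{aligned}\right.
\end{equation}
Here $\mu\in\mathbb C$ is an additional unknown, and $f\in C_c^\infty(\Sigma)$ is a fixed nonnegative function, not identically zero.

Since $\im c>0$, we have $\re\sigma^{-1}>0$. Substituting $q=-\sigma^{-1}\dv_kV$ therefore gives a strongly elliptic system for $V$. It defines a Fredholm operator of index zero from $H^1_0$ to $H^{-1}$, holomorphic in $c$, and its solutions are smooth on $\bar\Sigma$.

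Choose $r_0>0$ so small that $\CC=\{U<r_0\}$ is a collar of $\Gamma$, disjoint from the support of $f$, on whose closure $\nabla U\neq0$. In $\CC$ we use coordinates $(s,r)$, where $r=U$, and $s$ is arclength on $\Gamma$ extended constantly along the gradient lines of $U$. The metric is $J^2\dd s^2+|\nabla U|^{-2}\dd r^2$ with $J(s,0)=1$. We orient $s$ so that $\nabla^\perp U\cdot\nabla=|\nabla U|J^{-1}\pa_s$. The trace of a function $\phi$, extended constantly in $r$, is denoted by $\phi_\Gamma$. The one-dimensional Hardy inequality gives
\begin{equation}\label{hardy}
\big\|(U+d)^{-2}(\phi-\phi_\Gamma)\big\|_{L^2(\CC)}\le C_*\big\|(U+d)^{-1}\nabla\phi\big\|,\qquad d\ge0.
\end{equation}

\subsection{Inviscid solutions}

For $\eps=c=\mu=0$, eliminating the velocity from \eqref{sys} leads to the Pridmore-Brown equation \cite{PB} for the pressure,
\begin{equation}\label{PB}
\dv(U^{-2}\nabla p)+k^2(m^2-U^{-2})p=0.
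\end{equation}
Let $\CH=\{p\in H^1(\Sigma):p/U,\ \nabla p/U\in L^2\}$. Its elements vanish on $\Gamma$. By \eqref{hardy} and Poincar\'e's inequality, $\|p/U^2\|\le C_*\|\nabla p/U\|$ on $\CH$. Consequently $C_c^\infty(\Sigma)$ is dense in $\CH$, and the map $p\mapsto p/U$ is compact from $\CH$ to $L^2$. Define
\begin{equation}\label{k0}
k_0^{-2}=\sup_{0\ne p\in\CH}\frac{\int(m^2-U^{-2})|p|^2}{\int U^{-2}|\nabla p|^2}.
\end{equation}
The supremum is positive exactly when $m>1$.

\begin{lemma}\label{lemP}
For $k=k_0$, the solutions of \eqref{PB} in $\CH$ are the multiples of one function $p_0=U^3Q$, where $Q\in C^\infty(\bar\Sigma)$ and $Q>0$ on $\bar\Sigma$.
\end{lemma}
\begin{proof}
By compactness the supremum is attained, and maximizers solve \eqref{PB}. Conversely, a nonzero real solution $p$ is a maximizer, and hence so is $|p|$. By the strong maximum principle, $p$ has no zero in $\Sigma$. Two independent real solutions would have a nontrivial combination with a zero, so the solution space is spanned by some $p_0>0$. The assertions on $Q$ are proved in Lemma \ref{lemA1}.
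\end{proof}

On $\Gamma$, introduce the positive operator
$$\CA=-\pa_sb^{-1}\pa_s+k_0^2b^{-1},\qquad\text{and let}\quad\psi_0=\CA^{-1}(3bQ)\ne0.$$
The constants in Theorem \ref{thm1} are
\begin{equation}\label{tau}
\tau_1=\frac{I_2+I_3}{I_1},\qquad\tau_2=\frac{I_4}{I_2+I_3},
\end{equation}
where the following four numbers are positive:
\begin{align*}
I_1&=k_0^{-2}\int U^{-2}|\nabla p_0|^2,& I_2&=2\int U^{-3}\big(|\nabla p_0|^2+k_0^2p_0^2\big),\\
I_3&=\oint\psi_0\CA\psi_0,& I_4&=k_0^{-1/2}\oint\big(|\pa_s\psi_0|^2+k_0^2\psi_0^2\big).
\end{align*}
Multiplying \eqref{PB} by $p_0$ and by $p_0/U$, we obtain
\begin{equation}\label{I12}
I_1=\int(m^2-U^{-2})p_0^2,\qquad \frac{I_2}2=\int\frac{p_0Yp_0}{U^4}+k_0^2m^2\int\frac{p_0^2}U.
\end{equation}

\subsection{Boundary layers}

In the fast variable $R=r/\delta$, the leading part of $L$ is $\delta k\ell$, where
$$\ell=i(R-z)-\nu\pa_R^2,\qquad\nu=\nu(s)=b(s)^2/k.$$
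Primes denote derivatives in $R$, and dependence on $s$ is often suppressed. Let
$$S(R)=i\int_0^\infty e^{-it(R-z)-\nu t^3/3}\dd t,\qquad A(R)=\frac{\Ai(e^{i\pi/6}\nu^{-1/3}(R-z))}{\Ai(-e^{i\pi/6}\nu^{-1/3}z)}.$$
Then $\ell S=i$, $\ell A=0$ and $A(0)=1$. The zeros of $\Ai$ and $\Ai'$ are real, so $A$ is well defined and $A'(0)\neq0$. The function $A$ decays faster than exponentially, and its multiples are the only bounded solutions of $\ell\phi=0$ on $\mathbb R_+$. Repeated integration by parts gives
\begin{equation}\label{Sexp}
S=(R-z)^{-1}-2i\nu(R-z)^{-4}+O_*(|R-z|^{-7}),\qquad|R-z|\ge1,
\end{equation}
and this expansion may be differentiated in $R$ and $\nu$. The basic profile is
$$g=S-\frac{S'(0)}{A'(0)}A,\qquad\text{so that}\quad\ell g=i,\quad g'(0)=0.$$
Differentiation yields
\begin{equation}\label{ladder}
\ell g^{(j)}=-ijg^{(j-1)}\quad(j\ge1),\qquad\ell A'=-iA.
\end{equation}

Because the wall shear varies, we also need $g_1=\nu\pa_\nu g$. It is the bounded solution of $\ell g_1=\nu g''$ with $g_1'(0)=0$. By \eqref{ladder},
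$$g_1=\frac{i\nu}3\Big(g'''-\frac{g^{(4)}(0)}{A'(0)}A\Big).$$
Again by \eqref{ladder}, the function
\begin{equation}\label{g2}
g_2=-\frac{i\nu}{12}g^{(4)}+i\nu g^{(4)}(0)\Big(\frac{A'}{3A'(0)}-\frac A4\Big)
\end{equation}
solves $\ell g_2=ig_1$ with $g_2(0)=0$. It decays like $R^{-5}$. Put $g_0=g(0)$ and $j_0=\int_0^\infty g_2\dd R$, and define the wall operator on $\Gamma$ by
\begin{equation}\label{B}
\CB\psi=\pa_s\Big(\frac{g_0}b\pa_s\psi+\frac{2j_0\pa_sb}{b^2}\psi\Big)-\frac{k^2g_0}b\psi.
\end{equation}

\begin{lemma}\label{lemB}
If $T_0$ is large, then $\CB$ is invertible on $C^\infty(\Gamma)$, with inverse continuous in $(k,z)$. For $k=k_0$,
\begin{equation}\label{Bexp}
\oint3bQ\,\CB^{-1}(3bQ)=I_3z-I_4e^{i\pi/4}z^{-1/2}+O_*(T^{-2}).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lemA2},
$$zg_0=-1-e^{i\pi/4}bk^{-1/2}z^{-3/2}+O_*(T^{-3}),\qquad zj_0=O_*(T^{-3}).$$
Hence, as operators from $H^1(\Gamma)$ to $H^{-1}(\Gamma)$,
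$$z\CB=-\pa_sb^{-1}\pa_s+k^2b^{-1}+e^{i\pi/4}k^{-1/2}z^{-3/2}(k^2-\pa_s^2)+O_*(T^{-3}).$$
A Neumann series gives the invertibility and \eqref{Bexp}. Higher regularity follows from the differential equation, since $g_0\ne0$.
\end{proof}

\subsection{Error estimates}

For a smooth scalar $\varphi$ and a smooth vector field $\Psi$ on $\bar\Sigma$, define the errors
$$\CR_v=ik\varphi\nabla U-L\Psi+\nabla L\varphi,\qquad\CR_q=\dv\Psi-k^2\varphi-\sigma L\varphi+ik\eps\beta\varphi.$$
Suppose that $\varphi|_\Gamma=0$. Multiply the three equations in \eqref{sys} by $ik\varphi$, $-\Psi$ and $-L\varphi$, add, and integrate by parts. The terms containing $u$ cancel, and we obtain
\begin{equation}\label{green}
\int(v\cdot\CR_v+q\CR_q)+\oint(\eps\pa_nv\cdot\Psi-q\Psi\cdot n)=ik\mu\int f\varphi.
\end{equation}

The {\it slow pair} is
$$\varphi^s=UQ,\qquad\Psi^s=U^{-2}\nabla p_0=3Q\nabla U+U\nabla Q.$$
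A direct computation using \eqref{PB} shows that its errors are
\begin{equation}\label{slow}
\begin{aligned}
\CR_v&=2ikcQ\nabla U+O(\eps),\\
\CR_q&=\big[(k^2-k_0^2)(m^2U^2-1)-2k^2m^2cU\big]UQ+O(\delta^2).
\end{aligned}
\end{equation}

Given $\psi\in C^\infty(\Gamma)$, put $\chi_0=\chi(2r/r_0)$. The {\it fast pair} is
$$\varphi^f=-\frac{\chi_0}{\delta^2}\psi g',\qquad\Psi^f=\Theta\nabla^\perp U,\qquad\Theta=\frac{\chi_0}{\delta^2b}\Big(-g'\pa_s\psi+\frac{2\pa_sb}b\psi g_2\Big),$$
with the profiles evaluated at $R=r/\delta$. Both functions vanish on $\Gamma$ and outside $\CC$. As $\eps\to0$, they converge in $C^\infty_{\rm loc}(\Sigma)$ to
\begin{equation}\label{fastlim}
\varphi_\infty=\chi_0\frac{\psi}{r^2},\qquad\Psi_\infty=\chi_0\frac{\pa_s\psi}{br^2}\nabla^\perp U.
\end{equation}

\begin{proposition}\label{propE}
Uniformly for $\psi$ in bounded subsets of $C^\infty(\Gamma)$, the errors of the fast pair satisfy
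\begin{gather}
h|\CR_v\cdot\nabla U|+|\CR_v\cdot\nabla^\perp U|+h^2|\CR_q|\lesssim1,\label{fast1}\\
\int_0^{r_0}\CR_q\frac{J}{|\nabla U|}\dd r=\delta^{-1}\CB\psi+O(|\log\delta|).\label{fast2}
\end{gather}
\end{proposition}
\begin{proof}
Write $\phi\in\mathcal S^j$ if $|\pa_s^a\pa_r^l\phi|\lesssim h^{-j-l}$ for all $a,l$. Then $\varphi^f,\Theta\in\mathcal S^2$ and $\delta^{-1}g\in\mathcal S^1$. In the collar, $\Delta$ equals $|\nabla U|^2\pa_r^2+\Delta U\pa_r$ plus a tangential operator. Since $|\nabla U|^2=b^2+O(r)$ and $\eps\le h^3$, the operator $L-\delta k\ell$ maps $\mathcal S^2$ into $\mathcal S^0$.

All terms are bounded where $\chi_0\ne1$. Where $\chi_0=1$, we use \eqref{ladder} and $\pa_sg=2b^{-1}(\pa_sb)g_1$ to get, modulo $\mathcal S^0$,
$$L\varphi^f=ik\delta^{-1}\psi g,\qquad L\Theta=ik\delta^{-1}b^{-1}\pa_s(\psi g).$$
Moreover $L\Psi^f=(L\Theta)\nabla^\perp U+O(1)$. It follows that
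\begin{align*}
\CR_v\cdot\nabla U&=|\nabla U|^2(ik\varphi^f+\pa_rL\varphi^f)+O(1)=O(h^{-1}),\\
\CR_v\cdot\nabla^\perp U&=|\nabla U|\big(J^{-1}\pa_sL\varphi^f-|\nabla U|L\Theta\big)+O(1)=O(1),
\end{align*}
because the leading terms cancel in both lines. Finally, $\sigma L\varphi^f=O(1)$ and $\dv\Psi^f=|\nabla U|J^{-1}\pa_s\Theta$, so
$$\CR_q\frac J{|\nabla U|}=\pa_s\Theta-\frac{k^2}b\varphi^f+O(h^{-1}).$$
This completes \eqref{fast1}. Integrating in $r$ and using $-\int_0^\infty g'\dd R=g_0$ gives \eqref{fast2}.
\end{proof}

\section{Control of exact solutions}

This section is devoted to the following estimate, which is uniform in the viscosity.

\begin{proposition}\label{propU}
In the regime \eqref{reg}, every solution of \eqref{sys} satisfies
$$\|\nabla q/h\|+\|v\|+\|\nabla w\|\lesssim\|q/h\|+|\mu|.$$
\end{proposition}

We fix a solution and set
$$\CN=\|\nabla q/h\|+\|q/h\|+|\mu|.$$
For the layer $\Sigma_\delta=\{U<2\delta\}$, we write $\chi_\delta=\chi(U/\delta)$ and
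$$[\phi]=\|\nabla\phi\|_{L^2(\Sigma_\delta)}+\delta^{-1}\|\phi\|_{L^2(\Sigma_\delta)}.$$
Integration in $r$ and the definition of $\CN$ give
\begin{equation}\label{trace}
\|\phi\|_{L^2(\Gamma)}\lesssim\delta^{1/2}[\phi],\qquad[q]\lesssim\|q/h\|+\delta\CN.
\end{equation}

\subsection{Stokes part}

The equation for $v$ contains no stretching term, and we treat it by energy estimates. Since
$$\re\big(e^{-i\vartheta}ik(U-c)\big)=k\cos\vartheta\,\im c+k\sin\vartheta\,(U-\re c),$$
we can fix $\vartheta\in(0,\pi/2)$, depending on $T_1$, such that
\begin{equation}\label{coer}
\re\big(e^{-i\vartheta}ik(U-c)\big)\gtrsim h.
\end{equation}
In particular, the Dirichlet problem for $L$ is uniquely solvable.

\begin{lemma}\label{lemL}
Let $a\in\mathbb R$, and let $\phi\in H^1_0$ solve $L\phi=f_0+\dv f_1$. Then
\begin{equation}\label{L1}
\|h^{a+1}\phi\|+\eps^{1/2}\|h^{a+1/2}\nabla\phi\|\lesssim\|h^af_0\|+\eps^{-1/2}\|h^{a+1/2}f_1\|.
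\end{equation}
If $f_1=0$, then $\eps\|h^a\nabla^2\phi\|\lesssim\|h^af_0\|$. If $f_1=0$ and $f_0\in H^1_0$, then
\begin{equation}\label{L2}
\|\phi\|+\|h\nabla\phi\|\lesssim\|\nabla f_0\|.
\end{equation}
\end{lemma}
\begin{proof}
Let $W=(U+K\delta)^{a+1/2}$ with $K\ge1$. Then $\eps|\nabla W|^2\lesssim K^{-2}hW^2$, uniformly in $K$. Test the equation with $e^{-i\vartheta}W^2\bar\phi$ and take the real part. For $K$ large, \eqref{coer} absorbs the term containing $\nabla W$, and
$$\|h^{1/2}W\phi\|^2+\eps\|W\nabla\phi\|^2\lesssim\int|f_0|W^2|\phi|+\int|f_1|W^2\big(|\nabla\phi|+h^{-1}|\phi|\big).$$
Since $\eps\le h^3$, this yields \eqref{L1}.

If $f_1=0$, the equation gives $\eps\|h^a\Delta\phi\|\lesssim\|h^af_0\|$. The bound on $\nabla^2\phi$ follows from the $H^2$ estimate for the Dirichlet Laplacian applied to $h^a\phi$. The commutators are controlled by \eqref{L1}.

Finally, \eqref{L1} with $a=-1$ and Hardy's inequality give $\|\phi\|\lesssim\|\nabla f_0\|$. Test the equation with $-e^{-i\vartheta}h\Delta\bar\phi$, and integrate by parts in every term except the one containing $|\Delta\phi|^2$. There are no boundary terms, since $\phi=f_0=0$ on $\Gamma$. By \eqref{coer},
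$$\|h\nabla\phi\|^2\lesssim\big(\|\phi\|+\|\nabla f_0\|+\|f_0/h\|\big)\|h\nabla\phi\|,$$
which proves \eqref{L2}.
\end{proof}

Applying the lemma with $a=-1$ to $Lv=-\nabla q$, we find
\begin{equation}\label{vest}
\|v\|+\eps^{1/2}\|h^{-1/2}\nabla v\|+\eps\|h^{-1}\nabla^2v\|\lesssim\CN.
\end{equation}

\subsection{Orr-Sommerfeld part}

Apply $\dv_k$ to the momentum equations in \eqref{sys} and use $\dv_kV=-\sigma q$. This gives
$$\Delta_k\big((1+\eps\sigma)q\big)+2ikw+ik\big(\eps\beta-(U-c)\sigma\big)q=ik\mu f.$$
Thus $E=\Delta q+2ikw$ satisfies
\begin{equation}\label{press}
E=k^2\big(1-m^2(U-c)^2\big)q+ik\mu f+O(\eps)\big(|q|+|\nabla q|+|w|+|\mu|f\big),
\end{equation}
and $\|E/h\|\lesssim\CN$. Next, the scalar product of the equation for $v$ with $\nabla U$ is
\begin{equation}\label{weq}
Lw+Yq+\eps e=0,\qquad e=2\nabla^2U:\nabla v+v\cdot\nabla\Delta U.
\end{equation}
Let $\omega=\Delta w$. We apply $\Delta$ to \eqref{weq} and use
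\begin{align*}
\Delta Lw&=L\omega+2ikYw+ikw\Delta U,\\
\Delta Yq&=-2ikYw+YE+2\nabla^2U:\nabla^2q+\nabla\Delta U\cdot\nabla q.
\end{align*}
The two terms $2ikYw$ cancel. We arrive at the Orr-Sommerfeld equation
\begin{equation}\label{OS}
L\Delta w=\dv G+H,\qquad w|_\Gamma=0,\quad\pa_nw|_\Gamma=b\sigma q,
\end{equation}
where
$$G=-E\nabla U-2\nabla^2U\,\nabla q-\eps\nabla e,\qquad H=(E-ikw)\Delta U+\nabla\Delta U\cdot\nabla q.$$
The last boundary condition holds because $\pa_nv\cdot n=\dv v=-\sigma q$ on $\Gamma$. By \eqref{vest},
\begin{equation}\label{GH}
\|G/h\|+\|H\|\lesssim\CN.
\end{equation}

We first solve with a boundary condition on the vorticity and then correct the normal derivative, as is also done for incompressible flows in \cite{CLWZ}. Define $\omega_1,w_1\in H^1_0$ by
$$L\omega_1=\dv G+H,\qquad\Delta w_1=\omega_1,$$
and put $\omega_2=\omega-\omega_1$ and $w_2=w-w_1$. Then $L\omega_2=0$ in $\Sigma$.

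\begin{lemma}\label{lemM}
We have $\|U^2\omega_2\|\le C_*T^{1/8}\delta^2\|\omega_2\|$.
\end{lemma}
\begin{proof}
Let $M_j=\int(U/\delta)^j|\omega_2|^2$. For $j\ge2$, test $L\omega_2=0$ with $W^2\bar\omega_2$, where $W=(U/\delta)^{j/2}$ vanishes on $\Gamma$. The real and imaginary parts give
\begin{gather*}
k\im c\,\|W\omega_2\|^2+\eps\|\nabla(W\omega_2)\|^2\le\eps\|\omega_2\nabla W\|^2,\\
k\Big|\int(U-\re c)W^2|\omega_2|^2\Big|\le2\eps\|\omega_2\nabla W\|\,\|\nabla(W\omega_2)\|\le2\eps\|\omega_2\nabla W\|^2.
\end{gather*}
Therefore
$$M_j\le C_*T^{1/2}M_{j-2},\qquad TM_j\le C_*(M_{j+1}+M_{j-2}).$$
The first inequality gives $M_2\le C_*T^{1/2}M_0$ and $M_4\le C_*TM_0$. Hence $M_3\le(M_2M_4)^{1/2}\le C_*T^{3/4}M_0$, and then $M_5\le C_*T^{5/4}M_0$. The second inequality with $j=4$ now gives $M_4\le C_*T^{1/4}M_0$.
\end{proof}

\begin{lemma}\label{lemOS}
If $T_0$ is large, then
$$\|\nabla w\|+\delta\|\omega_2\|+\|Yq/h^2\|\lesssim\CN.$$
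\end{lemma}
\begin{proof}
By \eqref{L1} with $a=-3/2$ and \eqref{GH},
\begin{equation}\label{om1}
\eps^{1/2}\|h^{-1/2}\omega_1\|\lesssim\CN.
\end{equation}
Given $f_0\in H^1_0$, solve $L\phi=f_0$ with $\phi\in H^1_0$. The operator $L$ is symmetric for the bilinear pairing, so \eqref{L2} gives
$$\Big|\int\omega_1f_0\Big|=\Big|\int(H\phi-G\cdot\nabla\phi)\Big|\lesssim\CN\|\nabla f_0\|.$$
Taking $f_0=\bar w_1$, we get $\|\nabla w_1\|\lesssim\CN$.

Let $\zeta$ be the lifting of $b\sigma q$ from Lemma \ref{lemA3}, with $b$ extended smoothly to $\bar\Sigma$. Set $w_3=\chi_\delta w_1-\zeta$. By \eqref{om1}, \eqref{trace} and Hardy's inequality,
$$\|\nabla w_3\|+\delta\|\Delta w_3\|\lesssim\CN.$$
The boundary conditions in \eqref{OS} show that $\tilde w=w_2+w_3$ belongs to $H^2_0$. Put $\varkappa=\eps k^2-ikc$ and write $L\omega_2=0$ as $\varkappa\omega_2-\eps\Delta\omega_2=-ikU\omega_2$. Testing with $-\bar{\tilde w}$ gives
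$$\varkappa\|\nabla\tilde w\|^2+\eps\|\Delta\tilde w\|^2=ik\int U\omega_2\bar{\tilde w}+\varkappa\int\nabla w_3\cdot\nabla\bar{\tilde w}+\eps\int\Delta w_3\Delta\bar{\tilde w}.$$
Multiply by $e^{i\pi/4}$ and take the real part, noting that $\re(e^{i\pi/4}\varkappa)\ge kT\delta/4$. By Hardy's inequality and Lemma \ref{lemM}, the first integral is at most
$$C_*T^{1/8}\delta^2\big(\|\Delta\tilde w\|+\|\Delta w_3\|\big)\|\nabla\tilde w\|.$$
With $X_1=\|\nabla\tilde w\|$ and $X_2=\delta\|\Delta\tilde w\|$, we thus have
$$TX_1^2+X_2^2\le C_*T^{1/8}X_1X_2+O(\CN)(X_1+X_2).$$
For $T_0$ large the first term on the right is absorbed, so $X_1+X_2\lesssim\CN$. This bounds $\|\nabla w\|$ and $\delta\|\omega_2\|$.

Finally, \eqref{weq} gives
$$\|Yq/h^2\|\lesssim\|w/h\|+\eps\|\omega_1/h^2\|+\delta\|\omega_2\|+\eps\|e/h^2\|.$$
Each term is $O(\CN)$, by the bounds just proved, \eqref{om1} and \eqref{vest}.
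\end{proof}

\subsection{Closing the estimate}

\begin{proof}[Proof of Proposition \ref{propU}]
Integration by parts gives
\begin{equation}\label{qid}
\|\nabla q/h\|^2=\delta^{-2}\oint\bar q\,\pa_nq-\int\frac{\bar q\Delta q}{h^2}+2\int\frac{\bar q\,Yq}{h^3}.
\end{equation}
Since $\Delta q=E-2ikw$, Lemma \ref{lemOS} shows that the last two terms are $O(\CN\|q/h\|)$.

On $\Gamma$ we have $w=\omega_1=0$, so \eqref{weq} reads $b\,\pa_nq=\eps(e-\omega_2)$. By \eqref{vest}, $[e]\lesssim\delta^{-2}\CN$. Hence \eqref{trace} gives
$$\frac{\eps}{\delta^2}\Big|\oint\frac{e\bar q}b\Big|\lesssim\delta^2[e][q]\lesssim\CN[q].$$
Next let $\zeta$ be the lifting of $\bar q/b$ from Lemma \ref{lemA3}, so that $\|L\zeta\|\lesssim\eps[q]$. Since $L\omega_2=0$, Green's formula gives $\eps\oint\omega_2\pa_n\zeta=-\int\omega_2L\zeta$. Therefore
$$\frac\eps{\delta^2}\Big|\oint\frac{\omega_2\bar q}b\Big|\lesssim\delta\|\omega_2\|[q]\lesssim\CN[q].$$
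Inserting these bounds in \eqref{qid} and using \eqref{trace}, we obtain
$$\|\nabla q/h\|^2\lesssim\CN\|q/h\|+\delta\CN^2.$$
For small $\delta$ this implies $\CN\lesssim\|q/h\|+|\mu|$. The proposition now follows from \eqref{vest} and Lemma \ref{lemOS}.
\end{proof}

\section{Dispersion relation}

With $\CB$ evaluated at $k=k_0$, define the limiting dispersion function
$$\mathcal D(T,z)=(I_2+I_3)T-I_2z-\oint3bQ\,\CB^{-1}(3bQ).$$
On $D_T$ we have $z^{-1/2}=T^{-1/2}+O_*(T^{-2})$. Thus \eqref{Bexp} and \eqref{tau} give
\begin{equation}\label{Dexp}
\mathcal D(T,z)=(I_2+I_3)(z_T-z)+O_*(T^{-2}).
\end{equation}
The next proposition relates $\mathcal D$ to the exact problem. We omit the index of the sequence.

\begin{proposition}\label{propD}
Consider a sequence of solutions of \eqref{sys} in the regime \eqref{reg}, normalized by $\|q/h\|+|\mu|=1$. Suppose that $\eps\to0$ and that the parameters converge to $(T,z)$. Then there is $\alpha\ne0$ such that, along a subsequence,
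$$\frac qh\to\alpha\frac{p_0}U\ \text{ in }L^2(\Sigma),\qquad ik_0\frac\mu\delta\int fUQ\to\alpha\,\mathcal D(T,z).$$
\end{proposition}
\begin{proof}
{\it Step 1. The interior limit.} By Proposition \ref{propU}, we may assume that $\mu\to\mu_\infty$, and that $q\rightharpoonup q_\infty$ in $H^1$, $v\rightharpoonup v_\infty$ in $L^2$ and $w\rightharpoonup w_\infty$ in $H^1_0$. Moreover $q_\infty\in\CH$, and $w/h\rightharpoonup w_\infty/U$ in $L^2$. In the limit, the second equation of \eqref{sys} becomes
\begin{equation}\label{vlim}
ik_0Uv_\infty=-\nabla q_\infty,\qquad\text{so that}\quad ik_0Uw_\infty=-Yq_\infty.
\end{equation}
Then \eqref{press} gives
$$\dv(U^{-2}\nabla q_\infty)+k_0^2(m^2-U^{-2})q_\infty=ik_0\mu_\infty U^{-2}f.$$
Since $C_c^\infty$ is dense in $\CH$, we may test with $p_0$, which shows that $\mu_\infty=0$. By Lemma \ref{lemP}, $q_\infty=\alpha p_0$ for some $\alpha\in\mathbb C$.

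{\it Step 2. The wall pressure.} We claim that for every $\phi\in C^\infty(\Gamma)$,
\begin{equation}\label{wall}
\delta^{-1}\oint q\phi\longrightarrow-3\alpha\oint bQ\psi,\qquad\psi=\CB^{-1}\phi\ \text{ at }(k_0,z).
\end{equation}
At each term of the sequence, form the fast pair from $\CB^{-1}\phi$ at the current parameters. These functions converge to $\psi$ in $C^\infty(\Gamma)$. In \eqref{green}, the boundary term and the right side vanish. By \eqref{trace}, $\|q\|_{L^2(\Gamma)}\lesssim\delta^{1/2}$. Splitting $q=q_\Gamma+(q-q_\Gamma)$ and using \eqref{fast2}, we get
\begin{align*}
-\delta^{-1}\oint q\phi={}&\int_\CC|\nabla U|^{-2}\Big(\frac wh\,h\CR_v\cdot\nabla U+(v\cdot\nabla^\perp U)(\CR_v\cdot\nabla^\perp U)\Big)\\
&+\int_\CC\frac{q-q_\Gamma}{h^2}\,h^2\CR_q+O(\delta^{1/2}|\log\delta|).
\end{align*}
The factors $w/h$ and $v$ converge weakly in $L^2$. By \eqref{hardy}, $(q-q_\Gamma)/h^2\rightharpoonup q_\infty/U^2$ in $L^2(\CC)$. The remaining factors are bounded by \eqref{fast1} and converge pointwise by \eqref{fastlim}, so they converge strongly in $L^2$. In view of \eqref{vlim}, the right side therefore tends to the integral over $\Sigma$ of the integrable function
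$$\nabla q_\infty\cdot\big(\Psi_\infty-U^{-2}\nabla(U^2\varphi_\infty)\big)+q_\infty\big(\dv\Psi_\infty+k_0^2(m^2U^2-1)\varphi_\infty\big).$$
Integrate it first over $\{U>t\}$. The terms with $\Psi_\infty$ contribute nothing, because $\Psi_\infty$ is tangent to the level curves of $U$. By \eqref{PB}, the other terms reduce to
$$\int_{\{U=t\}}\varphi_\infty|\nabla U|\pa_rq_\infty\longrightarrow3\alpha\oint bQ\psi\qquad\text{as }t\to0.$$
This proves \eqref{wall}.

{\it Step 3. Strong convergence.} Let $\langle q\rangle(s)=\delta^{-1}\int_0^\delta q(s,r)\dd r$. The bound $\|q\|_{H^1(\Sigma_\delta)}\lesssim\delta$ implies
$$\|\langle q\rangle\|_{H^1(\Gamma)}\lesssim\delta^{1/2},\qquad\|q_\Gamma-\langle q\rangle\|_{L^2(\Gamma)}\lesssim\delta^{3/2}.$$
Hence $\delta^{-1/2}q_\Gamma$ is precompact in $L^2(\Gamma)$. By \eqref{wall} it tends to zero as a distribution, and so it tends to zero in $L^2(\Gamma)$. For $0<t<r_0$, \eqref{hardy} now gives
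$$\|q/h\|_{L^2(U<t)}\lesssim(t+\delta)\|\nabla q/h\|+\delta^{-1/2}\|q\|_{L^2(\Gamma)}\lesssim t+o(1).$$
Together with Rellich's theorem on $\{U>t\}$, this shows that $q/h\to\alpha p_0/U$ in $L^2$. Since $\mu\to0$, the normalization forces $\alpha\ne0$.

{\it Step 4. The limit of $\mu/\delta$.} Use \eqref{green} with the slow pair. On $\Gamma$ we have $\Psi^s=-3bQn$, so the boundary term equals $\oint3bQ(1+\eps\sigma)q$. By \eqref{slow},
\begin{align*}
ik\frac\mu\delta\int fUQ={}&\delta^{-1}\oint3bQq+\tau_1T\int(m^2U^2-1)UQq\\
&+2ikz\int Qw-2k^2m^2z\int U^2Qq+o(1).
\end{align*}
By \eqref{wall}, the first term tends to $-\alpha\oint3bQ\,\CB^{-1}(3bQ)$. By \eqref{vlim} and \eqref{I12}, the second tends to $\alpha\tau_1I_1T$, and the sum of the last two integrals tends to $-\alpha I_2z$. Since $\tau_1I_1=I_2+I_3$, the total is $\alpha\mathcal D(T,z)$.
\end{proof}

We can now complete the construction of the growing mode.

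\begin{proof}[Proof of Theorem \ref{thm1}]
Supplement \eqref{sys} with the condition
\begin{equation}\label{norm}
\int fq=1.
\end{equation}
This adds one unknown $\mu$ and one equation to a Fredholm problem of index zero, so the index is still zero.

We claim that the homogeneous problem, with $\int fq=0$, has only the zero solution for small $\eps$, uniformly in $T$ and $z$. If $q=0$ and $\mu=0$, then $v=0$ by \eqref{vest}, and hence $u=0$. So any nonzero solution can be normalized as in Proposition \ref{propD}. If the claim failed along a sequence $\eps\to0$, that proposition would give $0=\int fq\to\alpha\int fp_0\ne0$, a contradiction.

Therefore \eqref{sys}, \eqref{norm} has a unique solution, and $\mu=\mu_\eps(T,z)$ is holomorphic in $z$ near $D_T$. Set
$$\mathcal D_\eps(T,z)=ik_0\delta^{-1}\mu_\eps(T,z)\int fUQ\int fp_0.$$
Apply Proposition \ref{propD} to the normalized solutions. It shows that every sequence with $\eps\to0$ has a subsequence along which $\mathcal D_\eps-\mathcal D\to0$. Hence $\mathcal D_\eps\to\mathcal D$ uniformly for $T\in[T_0,T_1]$ and $z\in D_T$. By \eqref{Dexp}, for small $\eps$,
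$$\big|\mathcal D_\eps(T,z)-(I_2+I_3)(z_T-z)\big|\le C_*T^{-2}\qquad\text{on }D_T.$$
Let $C_0=2C_*/(I_2+I_3)$. For $T_0$ large, the disk $|z-z_T|\le C_0T^{-2}$ lies in $D_T$, and Rouch\'e's theorem gives a zero of $\mathcal D_\eps$ inside it. At this zero $\mu=0$, while $q\ne0$ by \eqref{norm}. We thus obtain a nonzero smooth solution of \eqref{EV} satisfying \eqref{casym}.
\end{proof}

\section{Nonlinear instability}

We combine Grenier's high order approximation \cite{Gr} with the relative energy inequality of Feireisl-Jin-Novotn\'y \cite{FJN}. In this section $\eps$ is fixed, constants may depend on it, and differential operators and integrals refer to $\Omega$.

Put $\Pi=P/(\gamma-1)$ and $\mathcal L=\eps\Delta+\lambda\eps\nabla\dv$. For smooth $\varrho>0$ and a smooth field $\vec W$ vanishing on the wall, define
\begin{align*}
R_0&=\pa_t\varrho+\dv(\varrho\vec W),\\
R_1&=\pa_t\vec W+\vec W\cdot\nabla\vec W+\nabla\Pi'(\varrho)-\varrho^{-1}\mathcal L\vec W-\vec F,\\
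\CE&=\int\Big(\tfrac12\rho|\vec u-\vec W|^2+\Pi(\rho)-\Pi(\varrho)-\Pi'(\varrho)(\rho-\varrho)\Big).
\end{align*}
A finite energy weak solution is a weak solution which satisfies the energy inequality; see \cite{FJN}. The inequality proved there, written in terms of $R_0$ and $R_1$, states that every such solution satisfies, for almost every $t$,
\begin{equation}\label{REI}
\CE(t)+\eps\int_0^t\!\!\int|\nabla\vec d|^2\le\CE(0)+\int_0^t\!\!\int\mathcal Q,\qquad\vec d=\vec W-\vec u,
\end{equation}
where
\begin{align*}
\mathcal Q={}&-\rho(\vec d\cdot\nabla\vec W)\cdot\vec d-\big(P(\rho)-P(\varrho)-P'(\varrho)(\rho-\varrho)\big)\dv\vec W\\
&+(\rho/\varrho-1)\mathcal L\vec W\cdot\vec d+\rho R_1\cdot\vec d+(\varrho-\rho)\Pi''(\varrho)R_0.
\end{align*}
Its proof uses only the weak formulation and the energy inequality, and applies without change to the periodic pipe.

\begin{proof}[Proof of Theorem \ref{thm2}]
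Consider the nonzero solutions $e^{\varpi t+ilx}\Xi(y)$ of the linearized equations with $l\in k\mathbb Z$. Let $\Lambda$ be the supremum of $\re\varpi$. It is positive by Theorem \ref{thm1} and finite by the energy estimate. Fix such a solution with $\varsigma=\re\varpi>\Lambda/2$. Its velocity is nonzero, by the continuity equation. Also $l\ne0$: for $l=0$, the energy identity for $(\rho,v)$ and then the one for $u$ exclude growth.

If $\re\varpi'>\Lambda$ and $l'\in k\mathbb Z$, the inhomogeneous linearized problem with exponents $(\varpi',l')$ and smooth data has a unique smooth solution. Indeed, eliminating the density as in Section 2 gives a strongly elliptic Dirichlet problem of index zero, which is injective by the definition of $\Lambda$.

Let $\Xi_1=2\re(e^{\varpi t+ilx}\Xi)$, and seek
$$(\varrho,\vec W)=(1,U\vec e_1)+\sum_{j=1}^Na^j\Xi_j,\qquad\Xi_j=\sum_{j_1+j_2=j}e^{(j_1\varpi+j_2\bar\varpi)t+i(j_1-j_2)lx}\,\Xi_{j_1j_2}(y),$$
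with $j_1,j_2\ge0$. Expand $R_0$ and $R_1$ in powers of $a$. For $j\ge2$, each $\Xi_{j_1j_2}$ must solve an inhomogeneous linearized problem whose smooth data are determined by the earlier terms. This is possible because $j\varsigma>\Lambda$, and $\Xi_j$ is real by uniqueness. Hence there is $\theta_N>0$ such that, as long as $ae^{\varsigma t}\le\theta_N$,
$$\|(\varrho-1,\vec W-U\vec e_1)\|_{C^2}\le\tfrac12,\qquad\|(R_0,R_1)\|_{L^\infty}\le C_N(ae^{\varsigma t})^{N+1}\le1.$$
Take $(\varrho,\vec W)|_{t=0}$ as the initial data, so that $\CE(0)=0$.

Since $\frac12\le\varrho\le\frac32$, the relative energy controls $\int(\rho-\varrho)^2$ over the set $\{\frac14\le\rho\le4\}$ and $\int(1+\rho^\gamma)$ over its complement. The first two terms of $\mathcal Q$ therefore contribute at most $C\CE$, and so does the third on $\{\rho\ge\frac14\}$. On $\{\rho<\frac14\}$, Poincar\'e's inequality bounds the contribution of the third term by
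$$C\CE^{1/2}\|\vec d\|_{L^2}\le\tfrac\eps2\|\nabla\vec d\|_{L^2}^2+C\CE.$$
By conservation of mass, the last two terms contribute at most $C\CE+C\|(R_0,R_1)\|_{L^\infty}^2$. In all these bounds $C$ is independent of $N$. Thus \eqref{REI} gives
$$\CE(t)\le\int_0^t\Big(C_1\CE(t')+C_N(ae^{\varsigma t'})^{2N+2}\Big)\dd t',$$
with $C_1$ independent of $N$. Choose $N\geq1$ with $(2N+2)\varsigma>C_1$. Gronwall's inequality yields $\CE(t)\le C_N(ae^{\varsigma t})^{2N+2}$.

Finally, fix a small $\theta\le\theta_N$ and consider the times at which $\theta/2\le ae^{\varsigma t}\le\theta$. They are of size $O(|\log a|)$. Since $l\ne0$, at these times
$$\|\vec W-U\vec e_1\|_{L^2}\ge c_1\theta,\qquad\|\vec W-U\vec e_1\|_{L^\infty}\le C\theta,$$
with $c_1>0$ independent of $a$ and $\theta$. The set $\{\rho<\frac14\}$ has measure $O(\theta^{2N+2})$. So for $\theta$ small and almost all such times,
$$\|\sqrt\rho(\vec u-U\vec e_1)\|_{L^2}\ge\tfrac14c_1\theta-\sqrt{2\CE}\ge\tfrac18c_1\theta.$$
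This proves the theorem.
\end{proof}

\section{Appendices}

The first lemma describes the inviscid mode at the wall.

\begin{lemma}\label{lemA1}
Let $p_0\in\CH$ be a positive solution of \eqref{PB} with $k=k_0$. Then $Q=p_0/U^3$ is smooth and positive on $\bar\Sigma$.
\end{lemma}
\begin{proof}
Interior smoothness is classical. In the collar, \eqref{PB} has the form
$$\pa_r(a_1r^{-2}\pa_rp_0)=r^{-2}\mathcal Tp_0,\qquad\mathcal T=-\pa_sa_2\pa_s+a_3,$$
where $a_1=J|\nabla U|$, $a_2=1/a_1$ and $a_3$ are smooth up to $r=0$. The weight $r^{-2}$ does not depend on $s$. So difference quotients in $s$ show that $\chi_0\pa_s^jp_0\in\CH$ for all $j$. By the Cauchy-Schwarz inequality in $r$ and Sobolev embedding in $s$, it follows that $|\pa_s^jp_0|\le C_jr^{3/2}$.

Thus $r^{-2}\mathcal Tp_0$ is integrable at $r=0$, and $Z=a_1r^{-2}\pa_rp_0$ is continuous up to $r=0$ with values in $C^\infty(\Gamma)$. We have
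$$Q(s,r)=\int_0^1t^2\,(Z/a_1)(s,tr)\dd t,\qquad\pa_rZ=r\,\mathcal TQ.$$
If $Z$ is $C^j$ in $r$ with values in $C^\infty(\Gamma)$, then so is $Q$, and hence $Z$ is $C^{j+1}$. By induction, $Q$ is smooth.

For positivity, apply the left side of \eqref{PB} to $\underline p=U^3e^{KU}$. The result is
$$e^{KU}\big(K^2U|\nabla U|^2+K(4|\nabla U|^2+U\Delta U)+O_*(1)\big).$$
For small $r_1<1/m$ and large $K$, this is positive on $\{U\le r_1\}$. Choose $t>0$ with $p_0\ge t\underline p$ on $\{U=r_1\}$. The function $p_0-t\underline p$ vanishes on $\Gamma$. It cannot have a negative minimum in $\{0<U<r_1\}$, because $m^2-U^{-2}<0$ there. Hence $Q\ge t$ near $\Gamma$.
\end{proof}

Next we expand the coefficients of the wall operator.

\begin{lemma}\label{lemA2}
Let $\eta=-e^{i\pi/4}\nu^{1/2}z^{-3/2}$. For $z\in D_T$ and $T$ large,
$$zg_0=-1+\eta-\tfrac94\eta^2+O_*(|\eta|^3),\qquad zj_0=O_*(|\eta|^2).$$
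\end{lemma}
\begin{proof}
Put $\kappa=e^{-i\pi/4}(z/\nu)^{1/2}$. Then $\kappa z\eta=-1$, $\kappa^2=-iz/\nu$ and $\eta^2=i\nu z^{-3}$. The classical expansion \cite{Ol}
$$\Ai'(\xi)/\Ai(\xi)=-\xi^{1/2}\big(1+\tfrac14\xi^{-3/2}+O(|\xi|^{-3})\big),\qquad|\arg\xi|\le\tfrac56\pi,$$
at $\xi=e^{-5i\pi/6}\nu^{-1/3}z$ gives
$$A'(0)=-\kappa\big(1+\tfrac14\eta+O_*(|\eta|^2)\big).$$
By \eqref{Sexp}, $zS(0)=-1-2\eta^2+O_*(|\eta|^4)$ and $z^2S'(0)=-1+O_*(|\eta|^2)$. Substituting in $g_0=S(0)-S'(0)/A'(0)$ proves the first assertion.

Green's formula for $S$ and $A$ gives
$$\int_0^\infty A\dd R=i\nu A'(0)g_0=\kappa^{-1}\big(1-\tfrac34\eta+O_*(|\eta|^2)\big).$$
Evaluating $\ell g=i$ and \eqref{ladder} at $R=0$, we find
$$\nu g'''(0)=ig_0,\qquad i\nu g^{(4)}(0)=\kappa^2(1+zg_0).$$
Integration of \eqref{g2} therefore yields
$$j_0=-\frac{g_0}{12}-\kappa^2(1+zg_0)\Big(\frac1{3A'(0)}+\frac14\int_0^\infty A\dd R\Big).$$
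The last bracket equals $-(12\kappa)^{-1}(1+\frac54\eta+O_*(|\eta|^2))$. Hence
$$12zj_0=(1-\eta)-(1-\tfrac94\eta)(1+\tfrac54\eta)+O_*(|\eta|^2)=O_*(|\eta|^2).\qedhere$$
\end{proof}

The last lemma lifts a normal derivative into the wall layer.

\begin{lemma}\label{lemA3}
For $\phi\in H^1(\Sigma)$ there is $\zeta\in H^2\cap H^1_0$, vanishing outside $\Sigma_\delta$, such that $\pa_n\zeta=\phi$ on $\Gamma$ and
$$\|\nabla^2\zeta\|+\delta^{-1}\|\nabla\zeta\|+\delta^{-2}\|\zeta\|\lesssim[\phi].$$
\end{lemma}
\begin{proof}
The trace theorem provides $\zeta_0\in H^2\cap H^1_0$ with $\pa_n\zeta_0=\phi$ on $\Gamma$ and $\|\zeta_0\|_{H^2}\lesssim\|\chi_\delta\phi\|_{H^1}\lesssim[\phi]$. Integrating from the wall and using \eqref{trace}, we get
$$\|\nabla\zeta_0\|_{L^2(\Sigma_\delta)}\lesssim\delta^{1/2}\|\phi\|_{L^2(\Gamma)}+\delta\|\nabla^2\zeta_0\|\lesssim\delta[\phi],\qquad\|\zeta_0\|_{L^2(\Sigma_\delta)}\lesssim\delta^2[\phi].$$
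The function $\zeta=\chi_\delta\zeta_0$ has the required properties.
\end{proof}

\end{document}
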